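\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,bm,paralist,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\qrank}{qrank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nr}{nonroot}
\newcommand{\FOloc}[1]{\FO_{#1}^{\textnormal{loc}}}
\newcommand{\FOcloc}[1]{\FO_{#1}^{\textnormal{c-loc}}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tpl}[1]{{\bm{#1}}}

\title{A short proof of the convergence theorems\\ for gadget construction}
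\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hartman, Hons, and Ne\v{s}et\v{r}il proved that gadget construction preserves elementary convergence.
They also gave a general criterion for it to preserve local convergence, which covers the case of densely placed gadgets.
We derive both results from one induction on formulas: a first-order property of the constructed structure is a finite union of boxes, with one side for the base structure and one for each relevant copy of the gadget.
The proof is self-contained and uses neither games nor equivalence classes of tuples.
We also show by an example that the general criterion needs an assumption on the number of replaced edges, which its original proof uses tacitly.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Structural convergence, due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{unified}, compares large finite structures through the probabilities with which random tuples satisfy first-order formulas.
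A basic task in this theory is to decide which operations turn convergent sequences into convergent sequences.

Gadget construction forms a structure $\A*\G$ by gluing a copy of a gadget $\G$ in place of each $R$-edge of a base structure $\A$.
Its effect on convergence was studied by Hartman, Hons, and Ne\v{s}et\v{r}il~\cite{hhn}; see also the thesis of Hons~\cite{thesis}.
Their main result has two parts.
First, the operation $*$ is continuous with respect to elementary equivalence, so it preserves elementary convergence \cite[Theorem~3.1, Corollary~3.2]{hhn}.
Second, it preserves local convergence when certain conditional statistics of the base structures converge \cite[Theorem~5.1]{hhn}, and in particular when the $R$-edges are dense \cite[Corollary~5.5]{hhn}.

In~\cite{hhn}, the first part is proved by composing strategies in Ehrenfeucht-Fra\"{i}ss\'{e} games.
The second part takes several more steps.
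One measures distances within a game, restricts games to neighborhoods, and introduces a three-parameter representation equivalence.
An iterated use of the first part shows that this equivalence refines local elementary equivalence.
Its classes are then described by formulas and counted.

The purpose of this paper is to replace all of this except the counting by a single statement (Lemma~\ref{lem:boxes}).
A tuple of $\A*\G$ has coordinates in $\A$ and in the copies of $\G$ that it meets.
In these coordinates every formula defines a finite union of boxes, because atomic formulas do and the projection of a box is a box.
For sentences, this is the first part, with the original bounds on quantifier rank (Theorem~\ref{thm:elementary}).
Computing the volume of the boxes gives the second part (Theorem~\ref{thm:local} and Corollary~\ref{cor:dense}).
We also settle the case of boundedly many $R$-edges (Corollary~\ref{cor:few}) without the rooting theorem of~\cite{roots}, on which its original proof relies.

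One statement has to be corrected.
As printed in the arXiv version, whose numbering we follow, \cite[Theorem~5.1]{hhn} allows the number of $R$-edges to oscillate, and then its conclusion can fail (Example~\ref{ex:oscillation}).
Under the printed assumptions we obtain an asymptotic formula for the probability of every local property.
Convergence follows once the missing assumption is added.
That assumption holds in all four special cases \cite[Theorems~5.2--5.4, Corollary~5.5]{hhn}.

Splitting a formula into conditions on separate factors is the classical method of Mostowski~\cite{mostowski} and Feferman and Vaught~\cite{fv}; see~\cite{courcelle} for a recent survey.
For sentences it is close to a remark in \cite[Section~3.1.1]{hhn} that $\A*\G$ can be interpreted in the disjoint union of $\A$ and $\G$, an approach said there to give different bounds and weak results on $\FO$-convergence.
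What we add is a form of the splitting that keeps different copies of $\G$ apart and preserves locality.
These two features yield the general criterion.
Profiles, the coordinates of a tuple, and the use of their independence are taken from~\cite{hhn}.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes the definitions.
The splitting lemma and its consequence for sentences are in Section~\ref{sec:elementary}.
Section~\ref{sec:local} treats local convergence, and Section~\ref{sec:conclusions} closes with a question.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$.
A language consists of finitely many relation symbols of positive arity and finitely many constants.
Equalities, ``true'', and ``false'' count as atomic formulas, and $\exists$ is the only quantifier.
A formula comes with a list of free variables, some of which may be unused.
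Its quantifier rank is denoted by $\qrank$.

Tuples are set in boldface, and the $i$-th entry of $\tpl{e}$ is $e_i$ or $\tpl{e}(i)$.
An \emph{edge} of a structure is a tuple in one of its relations.
We write $u\sim v$ if $u=v$ or some edge contains both $u$ and $v$, and $u\sim\tpl{a}$ if $u\sim a_i$ for some $i$.
Distances and neighborhoods refer to the graph given by~$\sim$.

\subsection{Gadget construction}

Fix a language $L$ without constants and a further relation symbol $R$ of arity $s$.
A \emph{base structure} is an $(L\cup\{R\})$-structure $\A$.
A \emph{gadget} is an $L$-structure $\G$ with pairwise distinct \emph{roots}, named by constants $\tpl{z}=(z_1,\dots,z_s)$.
The set $G^\circ$ of its other vertices is defined by the formula $\nr(x)=\bigwedge_i x\neq z_i$.

The vertex set of the $L$-structure $\A*\G$ is the disjoint union of $V(\A)$ and $R^\A\times G^\circ$.
The vertices of the first part are \emph{internal} and those of the second are \emph{external}.
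Each $\tpl{e}\in R^\A$ gives a map $h_\tpl{e}\colon V(\G)\to V(\A*\G)$, which sends $z_i$ to $\tpl{e}(i)$ and $v\in G^\circ$ to $(\tpl{e},v)$.
The relations are
\[
    S^{\A*\G}=S^\A\cup\{h_\tpl{e}(\tpl{w}) : \tpl{e}\in R^\A,\ \tpl{w}\in S^\G\}
    \qquad (S\in L).
\]

\subsection{Structural convergence}

For a finite structure $\M$, the \emph{Stone pairing} $\pair{\phi}{\M}$ is the proportion of tuples that satisfy $\phi$.
For a sentence it is the truth value, $0$ or $1$, and $\M$ may then be infinite.
Given a set $X$ of formulas, we call $(\M_n)$ \emph{$X$-convergent} if $\pair{\phi}{\M_n}$ converges for all $\phi\in X$.

Taking for $X$ all sentences gives \emph{elementary convergence}.
A structure $\M$ is an \emph{elementary limit} of $(\M_n)$ if each sentence true in $\M$ is eventually true in $\M_n$.
We write $\M\equiv_k\M'$ if the two structures agree on all sentences of quantifier rank at most $k$.

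A formula is \emph{local} if, for some $r$, its truth value never changes when the structure is replaced by the substructure induced on the $r$-neighborhood of the arguments.
In a language with constants we use the $r$-neighborhood of the arguments and the constants, and speak of \emph{constant-local} formulas.
The sets of all, local, and constant-local formulas in $p$ variables are $\FO_p$, $\FOloc{p}$, and $\FOcloc{p}$.
We omit the index for the union over $p$, and \emph{local convergence} means $\FOloc{}$-convergence.
Unused variables do not affect a Stone pairing, so convergence for $p$ variables implies convergence for fewer.

\subsection{Bounded formulas}

We use a standard syntactic description of locality.
Let $\tpl{c}$ list the constants of the language.
A quantification $\exists y\,\psi(\tpl{x},y)$ is \emph{bounded} if $\psi$ implies $y\sim\tpl{x}\tpl{c}$ in every structure.
A formula is \emph{bounded} if all its quantifications are.
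For example, $x\sim y$ is expressed by a bounded formula: the disjunction of $x=y$ and of existentially quantified atoms containing both $x$ and $y$.

\begin{lemma}\label{lem:bounded}
    Bounded formulas are constant-local.
    In a language without constants, every local formula is equivalent to a bounded one.
\end{lemma}
\begin{proof}
    A bounded formula of rank at most $k$ has the same truth value at $\tpl{a}$ in $\M$ as in any induced substructure that contains the $k$-neighborhood of $\tpl{a}\tpl{c}$.
    This follows by induction on the formula, since a witness $b$ of a bounded quantifier in either structure satisfies $b\sim\tpl{a}\tpl{c}$ in $\M$.

    A local formula $\phi(\tpl{x})$ keeps its meaning when its quantifiers are restricted to the $r$-neighborhood of $\tpl{x}$, for a suitable $r\geq1$.
    To restrict them, replace each $\exists y\,\psi(y)$ by
    \[
        \exists y_1\big(y_1\sim\tpl{x}\land\exists y_2(y_2\sim y_1\land\dots\land\exists y_r(y_r\sim y_{r-1}\land\psi(y_r))\cdots)\big).
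        \qedhere
    \]
\end{proof}

\section{Elementary convergence}\label{sec:elementary}

The structures in this section may be infinite.
We prove the following theorem, which comprises \cite[Theorem~3.1, Corollary~3.2, and Lemma~3.3]{hhn}.

\begin{theorem}\label{thm:elementary}
    If $\A\equiv_{sk}\A'$ and $\G\equiv_k\G'$, then $\A*\G\equiv_k\A'*\G'$.
    In particular, $*$ is continuous for the pseudo-metrics $\inf\{2^{-k}:\M\equiv_k\M'\}$.

    If $(\A_n)$ and $(\G_n)$ are elementarily convergent, then so is $(\A_n*\G_n)$.
    If $\A$ and $\G$ are their elementary limits, then $\A*\G$ is an elementary limit of $(\A_n*\G_n)$.
\end{theorem}

\subsection{Splitting formulas into boxes}

\begin{definition}[Profile and coordinates]
    Let $\tpl{a}$ be a $p$-tuple from $\A*\G$, where $p\geq0$.
    Let $I$ be the set of indices of its internal entries.
    Let $\tpl{e}_1,\dots,\tpl{e}_t$ be the distinct $R$-edges that occur as first components of its external entries, in order of appearance.
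    Thus $[p]\setminus I$ splits into non-empty \emph{blocks} $E_1,\dots,E_t$ with $a_i=(\tpl{e}_j,v_i)$ for $i\in E_j$.
    The \emph{profile} of $\tpl{a}$ is $\pi=(I,E_1,\dots,E_t)$.
    Its \emph{coordinates} are the \emph{base tuple} and the \emph{gadget tuples}
    \[
        \tpl{b}=\big((a_i)_{i\in I},\tpl{e}_1,\dots,\tpl{e}_t\big),
        \qquad
        \tpl{v}_j=(v_i)_{i\in E_j}\quad(j\in[t]).
    \]
\end{definition}

The coordinates identify the set of tuples of profile $\pi$ with the product
\begin{equation}\label{eq:product}
    B_\pi(\A)\times(G^\circ)^{E_1}\times\dots\times(G^\circ)^{E_t}.
\end{equation}
Here $B_\pi(\A)$ is defined by the quantifier-free formula $\beta_\pi(\tpl{b})$ saying that $\tpl{e}_1,\dots,\tpl{e}_t$ are distinct $R$-edges.
We use the same letters for coordinates and for the variables that stand for them.

\begin{definition}[Box]
    A \emph{$\pi$-box} consists of a formula $\alpha(\tpl{b})$ in the language of base structures, together with a sentence $\gamma_0$ and formulas $\gamma_1(\tpl{v}_1),\dots,\gamma_t(\tpl{v}_t)$ in the language of gadgets.
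    These formulas are its \emph{sides}.
    A tuple of profile $\pi$ \emph{lies in} the box if
    \[
        \A\models\alpha(\tpl{b})
        \qquad\text{and}\qquad
        \G\models\gamma_0\land\gamma_1(\tpl{v}_1)\land\dots\land\gamma_t(\tpl{v}_t).
    \]
\end{definition}

\begin{lemma}\label{lem:boxes}
    For every $L$-formula $\phi(x_1,\dots,x_p)$ and profile $\pi=(I,E_1,\dots,E_t)$ there is a finite set of $\pi$-boxes such that, for all $\A$, $\G$ and all $\tpl{a}$ of profile $\pi$,
    \[
        \A*\G\models\phi(\tpl{a})\iff\tpl{a}\text{ lies in one of the boxes}.
    \]
    Either of the following can be ensured in addition.
    \begin{enumerate}[(a)]
        \item If $\qrank(\phi)\leq k$, then each box has $\qrank(\alpha)\leq sk+(s-1)|I|$ and $\qrank(\gamma_j)\leq k$ for all $j$.
        \item If $\phi$ is bounded, then all sides are bounded.
    \end{enumerate}
\end{lemma}

Before proving the lemma, we deduce the theorem.

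\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
    Let $\phi$ be a sentence of rank at most $k$.
    By Lemma~\ref{lem:boxes}(a) with $p=0$, its truth value in $\A*\G$ is a fixed function of the truth values of finitely many sentences of rank at most $sk$ in $\A$ and of rank at most $k$ in $\G$.
    All the assertions follow.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:boxes}}

We use induction on $\phi$, for all profiles at once.
A side that we do not specify is ``true''.

\paragraph{Atomic formulas}
The equality $x_i=x_{i'}$ is a condition on $\tpl{b}$ if $i,i'\in I$, is a condition on $\tpl{v}_j$ if $i,i'\in E_j$, and is false otherwise.

Consider $S(x_{i_1},\dots,x_{i_q})$.
Suppose that $(a_{i_1},\dots,a_{i_q})=h_\tpl{e}(\tpl{w})$.
Then $w_\ell=v_{i_\ell}$ at the positions $\ell$ with $i_\ell\notin I$, and $w_\ell$ is a root $z_{f(\ell)}$ at the other positions.
For each of the finitely many maps $f\colon\{\ell:i_\ell\in I\}\to[s]$, denote this tuple by $\tpl{w}_f$ and put
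\[
    \theta_f(\tpl{e})=\bigwedge_{\ell\,:\,i_\ell\in I}\tpl{e}(f(\ell))=a_{i_\ell}.
\]
If $\{i_1,\dots,i_q\}$ meets two blocks, the atom is false.
If it meets exactly one block $E_j$, then $\tpl{e}$ must be $\tpl{e}_j$, and the atom holds if and only if, for some $f$,
\[
    \A\models\theta_f(\tpl{e}_j)\qquad\text{and}\qquad\G\models S(\tpl{w}_f).
\]
This is a box with sides $\alpha$ and $\gamma_j$.
If it meets no block, the atom holds if and only if $\A\models S(a_{i_1},\dots,a_{i_q})$ or, for some $f$,
\[
    \A\models\exists\tpl{e}\,\big(R(\tpl{e})\land\theta_f(\tpl{e})\big)\qquad\text{and}\qquad\G\models S(\tpl{w}_f).
\]
This is a box with sides $\alpha$ and $\gamma_0$.
In the last case $I\neq\emptyset$, and we substitute $a_{i_1}$ for $\tpl{e}(f(1))$ instead of quantifying that variable.
There remain $s-1$ quantifiers, all bounded because of $R(\tpl{e})$.
So (a) and (b) hold for atoms.

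\paragraph{Connectives}
Two boxes intersect in the box obtained by conjoining corresponding sides.
The complement of a box is the union of $t+2$ boxes, each given by the negation of one side.
Hence finite unions of boxes are closed under Boolean operations, and (a) and (b) are preserved.

\paragraph{Quantifiers}
Let $\phi=\exists x_{p+1}\,\psi$.
The profile of $(\tpl{a},a_{p+1})$ arises from $\pi$ by adding $p+1$ to $I$, to a block $E_j$, or as a new block.
For each of these profiles, $\psi$ defines a finite union of boxes.
Projection commutes with unions, so it suffices to project one such box $(\alpha,\gamma_0,\gamma_1,\dots)$.
By~\eqref{eq:product}, the projection is the $\pi$-box obtained as follows.
\begin{enumerate}[(1)]
    \item If $a_{p+1}=u$ is internal, replace $\alpha$ by $\exists u\,\alpha$.
    \item If $a_{p+1}=(\tpl{e}_j,v)$ with $j\in[t]$, replace $\gamma_j$ by $\exists v\,(\nr(v)\land\gamma_j)$.
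    \item If $a_{p+1}=(\tpl{e},v)$ with a new $R$-edge $\tpl{e}$, remove the side $\gamma_{t+1}(v)$ and replace $\alpha$ and $\gamma_0$ by
    \[
        \exists\tpl{e}\,\Big(R(\tpl{e})\land\bigwedge_{j\in[t]}\tpl{e}\neq\tpl{e}_j\land\alpha\Big)
        \qquad\text{and}\qquad
        \gamma_0\land\exists v\,\big(\nr(v)\land\gamma_{t+1}(v)\big).
    \]
\end{enumerate}

For (a), we have $\qrank(\psi)\leq k-1$, so the gadget sides get rank at most $k$.
The base side gets rank at most $1+s(k-1)+(s-1)(|I|+1)$ in case (1), and at most $s+s(k-1)+(s-1)|I|$ in the other cases.
Both numbers equal $sk+(s-1)|I|$.

For (b), every witness $a_{p+1}$ of $\psi$ satisfies $a_{p+1}\sim a_i$ in $\A*\G$ for some $i\in[p]$.
We claim that its coordinates satisfy, in $\A$ and $\G$ and in the respective cases,
\[
    \text{(1)}\ \ u\sim\tpl{b},
    \qquad
    \text{(2)}\ \ v\sim\tpl{v}_j\tpl{z},
    \qquad
    \text{(3)}\ \ v\sim\tpl{z}\ \text{ and }\ \tpl{e}(\ell)\sim\tpl{b}\text{ for all }\ell\in[s].
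\]
This is clear if $a_{p+1}=a_i$ or if the two vertices share an edge of $\A$.
Otherwise they share an edge $h_{\tpl{e}'}(\tpl{w})$.
Then the base coordinates of both vertices are entries of the $R$-edge $\tpl{e}'$, which gives the conditions in $\A$.
In cases (2) and (3), the edge $\tpl{w}$ of $\G$ contains $v$ and a preimage of $a_i$.
That preimage is a root unless $i$ and $p+1$ share a block, and then it is $v_i$.
This gives the conditions in $\G$.
We may therefore insert the claimed conditions as conjuncts under the new quantifiers without losing any witness.
This makes the new quantifiers bounded. \qed

\section{Local convergence}\label{sec:local}

From now on, $(\A_n)$ and $(\G_n)$ are sequences of finite base structures and gadgets.
Let $N_n=|R^{\A_n}|$ and $g_n=|G_n^\circ|$.
The proportion of internal vertices in $\A_n*\G_n$ is
\begin{equation}\label{eq:proportion}
    c_n=\frac{1}{1+N_ng_n/|V(\A_n)|}.
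\end{equation}
Let $P_n(\pi)$ be the probability that a uniformly random $p$-tuple of $\A_n*\G_n$ has profile $\pi$.
The profile is \emph{trivial} if $P_n(\pi)\to0$.
For $N_n\geq1$, counting the elements of~\eqref{eq:product} gives
\begin{equation}\label{eq:profile}
    P_n(\pi)=c_n^{|I|}(1-c_n)^{p-|I|}\,\frac{(N_n)_t}{N_n^{\,p-|I|}}.
\end{equation}

We write $\pair{\alpha|_\pi}{\A_n}$ for the proportion of tuples in $B_\pi(\A_n)$ that satisfy $\alpha$.
Its convergence is understood along the indices $n$ with $B_\pi(\A_n)\neq\emptyset$.
(In~\cite{hhn}, the base tuple repeats $\tpl{e}_j$ once for each element of $E_j$.
Identifying the repeated variables gives the same probabilities.)

\subsection{Sufficient conditions}

\begin{theorem}\label{thm:local}
    Fix $p\geq1$.
    Let $m$ be the largest size of a block in a non-trivial profile of $p$-tuples, with $m=0$ if there is no such block.
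    Suppose that
    \begin{itemize}
        \item[(i)] $\pair{\alpha|_\pi}{\A_n}$ converges for every non-trivial $\pi$ and every local formula $\alpha(\tpl{b})$,
        \item[(ii)] $(\G_n)$ is $\FOcloc{m}$-convergent.
    \end{itemize}
    Then for each $\phi\in\FOloc{p}$ there are constants $\lambda_\pi$ such that
    \begin{equation}\label{eq:asymptotic}
        \pair{\phi}{\A_n*\G_n}=\sum_\pi\lambda_\pi P_n(\pi)+o(1).
    \end{equation}
    The sequence $(\A_n*\G_n)$ is $\FOloc{p}$-convergent if, moreover,
    \begin{itemize}
        \item[(iii)] $c_n$ has a limit $c$,
        \item[(iv)] $p=1$, or $c=1$, or $N_n$ has a finite or infinite limit.
    \end{itemize}
    The same holds with arbitrary formulas in place of local and constant-local ones throughout.
\end{theorem}

Conditions (i)--(iii) are those of \cite[Theorem~5.1]{hhn}.
There $m$ is defined from the first block only, which gives the same number because permuting the indices preserves $P_n(\pi)$.
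Condition (iv) is discussed in Section~\ref{ssec:obstacle}.
We postpone the proof to Section~\ref{sssec:proof_local} and first derive the special cases.

If $c=1$, only the profile with $I=[p]$ is non-trivial.
Then $m=0$ and (i) is $\FOloc{p}$-convergence of $(\A_n)$, which gives \cite[Theorem~5.3]{hhn}.
If $N_n\to\infty$, then by~\eqref{eq:profile} all blocks of non-trivial profiles are singletons.
Then $m\leq1$, which gives \cite[Theorem~5.4]{hhn}.
The next two statements contain \cite[Corollary~5.5]{hhn} and \cite[Theorem~5.2]{hhn}.

\begin{corollary}\label{cor:dense}
    Let $(\A_n)$ be local convergent with $\lim\pair{R}{\A_n}>0$, and let $(\G_n)$ be $\FOcloc{}$-convergent.
    Then $(\A_n*\G_n)$ is local convergent.
    When $|V(\A_n)|\to\infty$, it is enough that $(\G_n)$ is $\FOcloc{1}$-convergent.
    When both sequences are $\FO$-convergent, so is $(\A_n*\G_n)$.
\end{corollary}
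\begin{proof}
    The pairings $\pair{x=y}{\A_n}=1/|V(\A_n)|$ and $\pair{x=z_1}{\G_n}=1/(g_n+s)$ converge.
    Put $d_n=\pair{R}{\A_n}$.
    Then each of the integer sequences $|V(\A_n)|$, $g_n$, and $N_n=d_n|V(\A_n)|^s$ is eventually constant or tends to infinity.
    This gives (iv).
    It also gives (iii) by~\eqref{eq:proportion}, as $d_n|V(\A_n)|^{s-1}g_n$ has a limit in $[0,\infty]$.

    If $\pi$ is non-trivial, then eventually $N_n\geq t$, so $\pair{\beta_\pi}{\A_n}=d_n^t(N_n)_t/N_n^t$ has a positive limit.
    Hence $\pair{\alpha|_\pi}{\A_n}=\pair{\alpha\land\beta_\pi}{\A_n}/\pair{\beta_\pi}{\A_n}$ converges, which is (i).
    Condition (ii) is assumed, since $|V(\A_n)|\to\infty$ implies $N_n\to\infty$ and $m\leq1$.
    For the last assertion, use the version of Theorem~\ref{thm:local} for arbitrary formulas, and Theorem~\ref{thm:elementary} for sentences.
\end{proof}

\begin{corollary}\label{cor:few}
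    Let $(\A_n)$ be $\FO$-convergent with $N_n\to N<\infty$, and let $(\G_n)$ be $\FOcloc{}$-convergent.
    If $|V(\A_n)|/|V(\G_n)|$ has a limit in $[0,\infty]$, then $(\A_n*\G_n)$ is local convergent.
\end{corollary}
\begin{proof}
    Conditions (ii) and (iv) are given.
    Condition (iii) follows from~\eqref{eq:proportion}, since $g_n=|V(\G_n)|-s$ and $1/|V(\A_n)|$ converges.
    For (i), let $\pi$ be non-trivial, so that $t\leq N$.
    Let $\alpha_k((a_i)_{i\in I})$ be the first-order formula saying that at least $k$ choices of $(\tpl{e}_1,\dots,\tpl{e}_t)$ satisfy $\alpha\land\beta_\pi$.
    For large $n$,
    \[
        \pair{\alpha|_\pi}{\A_n}=\frac{1}{(N)_t}\sum_{k=1}^{(N)_t}\pair{\alpha_k}{\A_n},
    \]
    and the right-hand side converges.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:local}}\label{sssec:proof_local}

Trivial profiles contribute $o(1)$ to $\pair{\phi}{\A_n*\G_n}$, and we set $\lambda_\pi=0$ for them.
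To obtain~\eqref{eq:asymptotic}, we show that the probability of $\phi$ conditioned on a non-trivial profile $\pi$ has a limit $\lambda_\pi$.

By Lemmas~\ref{lem:bounded} and~\ref{lem:boxes}(b), $\phi$ defines a finite union of $\pi$-boxes with $\alpha$ local and all $\gamma_j$ constant-local.
(For arbitrary formulas, Lemma~\ref{lem:boxes} alone suffices.)
Intersections of such boxes are again such boxes, so by inclusion-exclusion it is enough to treat one box.
Its relative size in the product~\eqref{eq:product} is
\[
    \pair{\alpha|_\pi}{\A_n}\cdot\pair{\gamma_0}{\G_n}\cdot
    \prod_{j=1}^t\frac{\pair{\gamma_j\land\bigwedge_{i\in E_j}\nr(v_i)}{\G_n}}{\pair{\nr}{\G_n}^{|E_j|}}.
\]
Every pairing here converges by (i) and (ii), because $|E_j|\leq m$.
If $t\geq1$, non-triviality of $\pi$ gives $g_n\geq1$ for infinitely many $n$.
For these $n$ we have $\pair{\nr}{\G_n}\geq1/(s+1)$, so the denominators have positive limits.
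This proves~\eqref{eq:asymptotic}.

It remains to check that every $P_n(\pi)$ converges under (iii) and (iv).
If $c=1$, the profile with $I=[p]$ has probability $c_n^p\to1$ and all others are trivial.
If $c<1$, then eventually $N_n\geq1$ and~\eqref{eq:profile} applies.
Its last factor is a polynomial in $1/N_n$, and it equals $1$ when $p=1$. \qed

\subsection{An obstacle: oscillating number of edges}\label{ssec:obstacle}

Condition (iv) cannot be dropped.

\begin{example}\label{ex:oscillation}
    Let $L$ be the language of graphs, let $R$ be unary, and let $p=2$.
    Let $\A_n$ consist of two isolated vertices for odd $n$ and three for even $n$, all marked by $R$.
    Let $\G_n$ be the star with $n$ leaves, rooted at its center.

    We have $c_n=1/(n+1)\to0$, so (iii) holds and non-trivial profiles have $I=\emptyset$.
    The base tuple of such a profile consists of $t$ distinct marked isolated vertices.
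    Its neighborhood does not depend on $n$ up to isomorphism, so (i) holds.
    A random pair in $\G_n$ consists of two distinct leaves with probability tending to $1$, and a fixed formula takes the same value on all such pairs in all large stars.
    So (ii) holds.

    However, $\A_n*\G_n$ is a disjoint union of two or three equal stars.
    The Stone pairing of the local formula $\dist(x_1,x_2)\leq2$ alternates between $1/2$ and $1/3$.
\end{example}

Given (iii), condition (iv) is equivalent to the convergence of all the probabilities $P_n(\pi)$, which is what the proof in~\cite{hhn} uses.
One direction was shown above.
For the other, let $p\geq2$ and $c<1$.
The profile with the single block $[p]$ has probability $(1-c_n)^p/N_n^{p-1}$, and this converges only if $N_n$ has a limit.
Note also that (iv) is automatic when $(\A_n)$ is elementarily convergent, since having at least $k$ distinct $R$-edges is expressed by a sentence.

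\section{Conclusions and future work}\label{sec:conclusions}

Both parts of the main result of~\cite{hhn} come from the fact that formulas split into boxes.
We have not treated the further results of that paper on fragmentation, negligible roots, and inverse theorems.
The local convergence result for fragmented structures rests there on the clustering theorem of~\cite{clustering}, which suggests the following.

\begin{question}
    Suppose that the roots of the gadgets form groups whose mutual distances tend to infinity.
    Can the gadget sides in Lemma~\ref{lem:boxes} be split according to these groups so as to prove the local convergence result for fragmented structures without the clustering theorem?
\end{question}

\end{document}
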